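# Tilings of trees and open sets satisfying congruences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dougherty proved that a system of congruences which is satisfied by nonempty finite subsets of a free group with connected prime union is also satisfied, in every suitable space, by nonempty open sets with dense union. We give a short proof, based on splicing periodic tilings of the free group. The same method gives a shorter proof of his other main existence theorem, which is special to the sphere.

## 1. Introduction

Suppose that some congruences hold between finite subsets of a free group of rotations. When do they also hold between disjoint open sets which fill a dense part of the sphere?

Questions of this kind grew out of the work of Dougherty and Foreman [6] on the Banach–Tarski paradox. Dougherty [4] found a general sufficient condition, and we begin with the terms needed to state it.

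A *system of congruences* is a finite list of formal relations $\bigcup_{k\in L}A_k\cong\bigcup_{k\in R}A_k$. Given a group action, pairwise disjoint sets $A_k$ *satisfy* the system if, in each relation, some group element maps the left side exactly onto the right side. A *suitable space* $(X,G)$ is a nonempty Polish space $X$ with an action by homeomorphisms of a countable nonabelian free group $G$, the action being free on a comeager set.

Let $F$ be free on $f_1,\dots,f_m$. Any set on which $F$ acts becomes a graph when each $x$ is joined to $f_ix$ by an edge of *direction* $i$. In particular, $F$ is a tree. The edges of direction $i$ divide a finite set $P\subseteq F$ into maximal segments, called *lines*; a line may be a single vertex. The set $P$ is *prime* if, for each $i$, the cardinalities of these lines have greatest common divisor $1$.

**Theorem 1.1** (Dougherty [4, Theorem 4.3]). *If a system of congruences is satisfied by nonempty finite subsets of $F$ whose union is connected and prime, then in every suitable space it is satisfied by nonempty open sets with dense union.*

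The original proof keeps track of the labels forbidden at each point and propagates these restrictions along orbits. To show that propagation stops, it analyzes the cycles of a digraph whose vertices are subsets of $P$. We will assign actual labels instead, and nothing will need to be propagated. The digraph is replaced by the observation that any two edges of different directions both lie between tiles in one of $|P|$ periodic tilings.

Sections 2 and 3 contain the whole proof of Theorem 1.1. Section 4 treats the other long construction in Dougherty's paper [4, Theorem 5.5].

Several ingredients come from earlier work. Adding finitely many points and then thickening them, while keeping certain components finite, is the method of [4, 5, 6]. The edge count and the sums of line sizes in Lemma 2.1 also occur in [4]. That connected sets tile $F$ is known [1, 7], and the completion of partial permutations used below is a classical device; see Hall [8].

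The conclusion of Lemma 2.1 is a form of Bernshteyn's fullness condition, and Lemma 2.2 is a version of the extension argument that goes with it [2, §6]. Given Lemma 2.1, one could finish with the nested decompositions ("toasts") used in [2], or with the path decompositions of Conley, Marks, and Unger [3]. The direct argument in section 3 needs neither, and it works with one fixed distance throughout.

Actions are written on the left. A *letter* is a generator or its inverse, and a *path* always follows a reduced word. Connectedness and components refer to the graph, never to the topology. We write $W^d$ for the set of points at most $d$ edges away from $W$.

## 2. Tilings of free groups

Fix a connected prime set $P\subseteq F$ with $r\ge1$ elements, which will serve as labels. Suppose that $s$ is a letter and that $x$ and $sx$ have labels $p$ and $q$. The edge between them is *joined* if $q=sp$, and *cut* if $sp\notin P$ and $s^{-1}q\notin P$. A labeling of a set is *legal* if every edge within the set is joined or cut.

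A legal labeling of an invariant set is a tiling. Indeed, let $Y_p$ be the set of points labeled $p$. Then $sY_p=Y_{sp}$ whenever $p,sp\in P$. Since $P$ is connected, there is a set $U_0$ such that
$$Y_p=pU_0\qquad(p\in P).\tag{$*$}$$

For each $i$, extend the partial map $p\mapsto f_ip$ of $P$ to a permutation of $P$. These permutations define an action $*$ of $F$ on $P$. On a free orbit $Fx$ we get $r$ legal labelings $gx\mapsto g*p$, one for each $p\in P$; call them *periodic*. At each point they take all $r$ values. The rule $p\mapsto s*p$ also shows that a legal labeling can be extended to any point attached to its domain by just one edge.

**Lemma 2.1.** *There is $N\ge2$ such that any labels at the two ends of a path of length at least $N$ in a free orbit extend to a legal labeling of the path.*

*Proof.* We make three observations.

(a) A legal labeling cuts at least one of any $r$ consecutive edges of a path. Otherwise the labels would form a path with $r+1$ vertices in $P$.

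(b) Two legal labelings of a path which cut the same edge can be spliced there, using one before the edge and the other after it. This is because being cut is a separate condition on each endpoint.

(c) Two edges of different directions $i,j$ are both cut by some periodic labeling. For if $P$ has $a_i$ edges of direction $i$, then a given edge of that direction is joined in exactly $a_i$ periodic labelings. Since $P$ is a tree, $a_i+a_j<r$.

As $P$ is prime, there is $n_0$ such that, for each direction, every integer $n\ge n_0$ is a sum of cardinalities of lines in that direction, with repetitions allowed. Let $N=2r+n_0$.

Given the path, take periodic labelings $c$ and $c'$ which have the required labels at its first and last points, respectively. By (a), $c$ cuts an edge $e$ among the first $r$ edges, and $c'$ cuts an edge $e'$ among the last $r$. By (b), it is enough to label the segment from $e$ to $e'$ legally so that both these edges are cut.

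If $e$ and $e'$ have different directions, use (c). If they have the same direction but an edge between them has another, use (c) twice and splice at that edge. In the remaining case the segment follows a power of a single letter, and there are at least $n_0$ vertices between $e$ and $e'$. Label these vertices by whole lines of $P$ placed end to end. ∎

Call a set $W$ *$d$-convex* if it contains every path of length at most $d$ whose ends are in $W$. In a tree, this says that distinct components of $W$ are more than $d$ apart.

**Lemma 2.2.** *A legal labeling of a $2N$-convex subset $W$ of a free orbit extends to a legal labeling of the orbit.*

*Proof.* The sets $C^N$, for $C$ a component of $W$, are disjoint subtrees. Together with the remaining single points, they partition the orbit into blocks. We label the blocks one at a time, keeping the union of the completed blocks connected. Each block after the first is then attached to this union by one edge, from a labeled point $v$.

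A single point can always be labeled. For a block $C^N$, first apply Lemma 2.1 to the path of length $N+1$ from $v$ to $C$, omitting this step for the first block. Then label the rest of the block outward, one point at a time. ∎

Dougherty asks, after the proof of his Theorem 4.3, for a direct proof that $P$ is *strongly prime*. This means that $P$ is never a disjoint union $T\cup gT\cup\dots\cup g^{k-1}T$ with $k\ge2$ and $g\ne1$. Lemma 2.1 supplies such a proof. Given such a union and any legal labeling of $F$, let $B$ be the set of points with labels in $T$. By $(*)$, the sets $B,gB,\dots,g^{k-1}B$ partition $F$, so $g^kB=B$. But for large $n$ there is a legal labeling in which $1\in B$ and $g^{kn}\notin B$.

## 3. Construction of the open sets

**Theorem 3.1.** *Suppose $F$ acts by homeomorphisms on a nonempty Polish space $X$, freely on a comeager set. Then there is an open set $U$ such that the sets $pU$, $p\in P$, are pairwise disjoint and have dense union.*

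*Proof.* Fix a countable base for $X$. Remove from $X$ the fixed points of the nonidentity elements of $F$, and all translates of the boundaries of the basic sets. What remains is an invariant comeager set $Y$ on which $F$ acts freely. It has a base $Z_0,Z_1,\dots$ of nonempty relatively clopen sets.

Let $D=2N$. Starting with the empty labeling, we construct an increasing sequence of continuous legal labelings of clopen sets $W\subseteq Y$, such that:

1. $W$ is $D$-convex.
2. Every component of $W^D$ is finite.

At stage $n$ we enlarge $W$ so that it meets $Z_n$. Note that adding finitely many points to a set with finite components leaves its components finite, since the graph is locally finite.

Choose $x\in Z_n$, and let $K$ be the component of $x$ in $W^D\cup\{x\}$. It is finite. By Lemma 2.2, the labeling extends legally to $\hat W=W\cup K$, and this set satisfies (2). It also satisfies (1). Indeed, a path with both ends in $K$ lies in $K$, while a path of length at most $D$ from $K$ to $W$ lies in $W^D$ and hence again in $K$.

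We now copy the new labels to nearby orbits. Let $J$ be the component of $x$ in $\hat W^D$, so that $K^D\subseteq J$, and let $L=J^{D+1}$. Choose a clopen neighborhood $V$ of $x$ so small that the finitely many sets $gV$ with $gx\in L$ are disjoint, and each either misses $W$ or lies in $W$ and has a constant label. Let $\pi$ send each such $gV$ to the point $gx$. Then
$$\pi(sv)=s\pi(v)\quad\text{whenever $s$ is a letter and } s\pi(v)\in L.$$
Put $W'=W\cup\pi^{-1}(K)$, and give each new point $v$ the label of $\pi(v)$. This is a continuous labeling of a clopen set. Throughout the domain of $\pi$, we have $v\in W'$ if and only if $\pi(v)\in\hat W$, and the labels agree.

A path of length at most $D$ from a new point projects under $\pi$ to a path from $K$ with the same word. So legality and (1) pass from $\hat W$ to $W'$. A path in $(W')^D$ which starts in $\pi^{-1}(K^D)$ projects, step by step, to a path in the finite tree $J$, so its length is less than $|J|$. Hence the components of $(W')^D$ which meet $\pi^{-1}(K^D)$ are finite. The other components lie in $W^D$, so (2) holds. This completes stage $n$.

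In the end we have a continuous legal labeling of a dense open subset of $Y$. The points whose whole orbits are labeled form an invariant comeager set $Y'$. By $(*)$, the sets $pU_0$ partition $Y'$ for some relatively open $U_0\subseteq Y'$. Take an open $U\subseteq X$ with $U\cap Y'=U_0$. The open sets $pU$ cover the dense set $Y'$, and they are disjoint because their pairwise intersections miss $Y'$. ∎

*Proof of Theorem 1.1.* A nonabelian free group contains a copy of $F$ [9, Problem 1.4.12], so we may assume $F\subseteq G$. Let the finite sets $C_k$ satisfy the system, let $P$ be their union, and take $U$ from Theorem 3.1. The sets $A_k=C_kU$ are nonempty, open, and pairwise disjoint, and their union is dense. If $h\bigcup_{k\in L}C_k=\bigcup_{k\in R}C_k$, then applying both sides to $U$ gives $h\bigcup_{k\in L}A_k=\bigcup_{k\in R}A_k$. ∎

## 4. An example on the sphere

The following result is not a case of Theorem 1.1, and it needs some geometry.

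**Theorem 4.1** (Dougherty [4, Theorem 5.5]). *Let $\rho$ and $\sigma$ be free generators of a free group $G$ of rotations of $S^2$. There are nonempty pairwise disjoint open sets $A_1,A_2,A_3$ with dense union such that*
$$\rho A_1=A_3,\qquad \sigma(A_1\cup A_3)=A_1\cup A_2.\tag{$**$}$$

As in [4], we lead a backward chain of points to a fixed point, and prepare detours so that later chains can get past the new sets. The proof there uses the same fixed point at every stage, and most of its geometric estimates serve to get past the annuli which accumulate around that point. We use a new fixed point each time, and so need only disks.

Let $P=\{\rho^{-1},\sigma^{-1},1\}$, which is connected and prime, and rename its elements $1,2,3$ in this order. A labeling $c$ is then legal if, wherever both labels are defined,
$$c(v)=1\iff c(\rho v)=3,\qquad c(v)=2\iff c(\sigma v)=3.$$
The *parent* of $v$ is $\rho^{-1}v$ if $c(v)=3$, and $\sigma^{-1}v$ otherwise. The *children* of $v$ are $\sigma v$ and $\rho v$ if $c(v)=1$, and just $\sigma v$ if $c(v)=3$. A point labeled $2$ has none. In a legal labeling these two relations are inverse to each other. A legally labeled set is *saturated* if it is closed under parents and children. Its three label classes then satisfy $(**)$.

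Let $\tau=\rho\sigma$. A *move* goes either from $u$ to $\sigma^{-1}u$, or from $u$ through $\rho^{-1}u$ to $\tau^{-1}u$. A *route* is a succession of moves; it is a path, since it uses only inverse generators. It has a *natural* labeling, legal on its edges: the points left by $\rho^{-1}$ get label $3$, and all others get label $1$.

Let $Y$ be the countable invariant set consisting of one free orbit $O$ and all fixed points of nonidentity elements of $G$. The axes of $\sigma$ and $\tau$ are distinct. Choose $z\in S^2$ off their common plane so that the circles $C_\sigma$ and $C_\tau$ through $z$ around these axes miss $Y$; almost every $z$ will do. The circles cross transversally at $z$. The compact set $\Lambda=C_\sigma\cup C_\tau\cup\rho^{-1}C_\tau$ misses $Y$. Below, $d(\cdot,\cdot)$, $\delta$, and $\varepsilon$ refer to spherical distance.

**Lemma 4.2.**

(a) *From every point there are routes into every nonempty open set. In particular, $O$ is dense.*

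(b) *For a dense set of points $x$, there is a closed route from $x$ which begins with $\sigma^{-1}$ and stays within $d(x,z)$ of $\Lambda$.*

(c) *If $\delta$ is small enough and $d(x,z)<\delta$, there are routes from $x$ into every neighborhood of $z$ which stay within $\delta$ of $\Lambda$.*

*Proof.* The negative powers of $\sigma$ are dense among the rotations around its axis, and likewise for $\tau$. The rotations around two distinct axes generate the whole rotation group. This gives (a).

For (b), take any $v$ off the plane of the axes, and let $v'$ be its mirror image in that plane. A rotation $\alpha$ around the axis of $\sigma$ takes $v$ to $v'$, and a rotation $\beta$ around the axis of $\tau$ takes $v'$ back to $v$. Their product $\beta\alpha$ is not the identity and fixes $v$. So if $\tau^{-b}\sigma^{-a}$, with $a,b\ge1$, is close enough to $\beta\alpha$, it has a fixed point $x$ as close to $v$ as we wish. The corresponding closed route stays on the two circles through $x$ around the axes and on the image of the second under $\rho^{-1}$.

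For (c), transversality shows that the circle through $x$ around the axis of $\sigma$ meets $C_\tau$. Apply $\sigma^{-1}$ until the point is very close to $C_\tau$, and then apply $\tau^{-1}$ until it is very close to $z$. ∎

*Proof of Theorem 4.1.* Let $E=2N+2$ and $D=2E+4$. We again construct increasing continuous legal labelings of clopen sets $W\subseteq Y$. This time we also construct increasing clopen sets $Q\subseteq W$, which will yield the sets $A_i$. The inductive hypotheses are:

1. $W$ is $D$-convex.
2. $Q$ is saturated, and every component of $W^D\setminus Q$ is finite.
3. $W^E$ misses a neighborhood of $\Lambda$.
4. From every point of $Y\setminus W^E$ there are routes avoiding $W^E$ into every neighborhood of $z$.

These hold for $W=Q=\varnothing$, by Lemma 4.2(a). At stage $n$ we are given the $n$th set $Z$ in a countable base of nonempty open sets, and must make $Q$ meet $Z$. Assume it does not already.

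*Claim 1.* There is an orbit $O'\subseteq Y$ with exactly one cycle $\Gamma$ such that, for some legal extension of the labeling to $O'$, there is a finite connected saturated set $M\supseteq\Gamma$ which meets $Z$ and misses $Q$.

*Proof.* Fix $y\in Z\cap O$. We first label a finite subtree $S\ni y$ of $O$ so that $W\cup S$ is legal and $E$-convex, and so that the successive parents of $y$ lead within $S$ to a point $x$ labeled $1$. The point $x$ is to be closer to $z$ than $W^E$ is to $\Lambda$. If $y\notin W^E$, use a route from (4) with its natural labeling.

Otherwise $y\in C^E$ for a component $C$ of $W$. Extend the labeling to $O$ by Lemma 2.2, and follow the ancestors of $y$. They form an infinite path which avoids $Q$, because $Q$ is saturated. By (2), this path leaves $C^E$. Let $u$ be its first point outside $C^E$ which is reached by $\sigma^{-1}$. Since $\rho^{-1}$ never occurs twice in a row, $u\in C^{E+2}$, so $u\notin W^E$ by (1). Either of the labels $1$ and $3$ at $u$ makes the edge into $u$ legal. We may therefore continue from $u$ along a naturally labeled route from (4).

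Let $S$ consist of the resulting path from $y$ to $x$ and the shortest path from $y$ to $C$, and discard the other new labels. The subtree $C\cup S$ is legally labeled and is more than $E$ away from all other components of $W$, as required.

Now use Lemma 4.2(b) to choose $x'$ very close to $x$, and copy $S$ to a labeled set $S'$ by $gx\mapsto gx'$. If $x'$ is close enough, this map is one-to-one on $S^{E+1}$ and preserves $W$ and its labels there. Then $W\cup S'$ is legal and $E$-convex. We may also assume that the copy $y'$ of $y$ is in $Z$, and that the closed route from $x'$ misses $W^E$.

The stabilizer of $x'$ is a nontrivial abelian subgroup of $G$, hence infinite cyclic. So the orbit $O'$ of $x'$ has exactly one cycle $\Gamma$, and the closed route runs around it. Give $\Gamma$ its natural labeling. The set $S'$ meets $\Gamma$ only in a final segment of the path from $y'$ to $x'$. This segment runs in the same direction as the closed route, so the labels agree. Thus $W_1=(W\cap O')\cup S'\cup\Gamma$ is legal and $E$-convex.

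Consider the points of $W_1$ whose successive parents reach $\Gamma$ without leaving $W_1$. They form a connected set which contains $y'$ and misses $Q$, and it is finite by (2). Supply the missing children of its points $v$ as follows. A missing child $\sigma v$ gets label $2$. A missing child $\rho v$ gets label $3$, and its child $\sigma\rho v$ gets label $2$. The result is a finite connected saturated set $M$.

We have only attached paths of length at most $2$ to the component of $W_1$ containing $\Gamma$. Hence $W_1\cup M$ is legal and $2N$-convex. The proof of Lemma 2.2, starting with the block which contains $\Gamma$, extends the labeling to $O'$. □

Let $K$ be the component of $M\cup(W^D\setminus Q)$ containing $M$. It is finite. Put $\hat W=W\cup K$, labeled as in Claim 1, and $\hat Q=Q\cup M$. These sets satisfy (2). They also satisfy (1). A path with both ends in $K$ lies in $K$, because $K$ is connected and contains $\Gamma$. A path of length at most $D$ from $K$ to $W$ stays in $K$ until it first meets $W$, and then stays in $W$.

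*Claim 2.* From every $q\in O'\setminus\hat W^E$ there are routes avoiding $\hat W^E$ into every neighborhood of $z$.

*Proof.* One of the two moves from $q$ avoids $\hat W^E$. Otherwise there would be two paths of length at most $E+2$ from $q$ to $\hat W$ with different first edges, contrary to $D$-convexity. So there is an infinite route from $q$ avoiding $\hat W^E$.

This route misses $\Gamma$, so eventually it is heading away from $\Gamma$ and is farther from $\Gamma$, in the graph, than every point of $K^E$. Continue from there by a route given by (4) for $W$. A path cannot turn back, so the continuation misses $K^E$ as well as $W^E$. □

Choose $\delta$ small enough for Lemma 4.2(c), and such that $\hat W^E$ misses the $2\delta$-neighborhood of $\Lambda$. This is possible because $K^E$ is a finite subset of $Y$. For each $q\in K^{E+2}\setminus\hat W^E$, fix a route $R_q$ as in Claim 2 which ends less than $\delta/2$ from $z$. Let $J$ be the union of the components of $\hat W^D\setminus\hat Q$ which meet $K^D$. This is a finite forest, since $\Gamma\subseteq\hat Q$. Put
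$$L=\Bigl(K^D\cup J\cup\bigcup\nolimits_qR_q\Bigr)^{D+1}.$$

Choose $\varepsilon<\delta/2$, not a distance between points of $Y$, so small that the open $\varepsilon$-disks around the points of $L$ are disjoint. Require also that membership in $W$, membership in $Q$, and the label be constant on the part of each disk in $Y$. Let $\pi$ send the points of $Y$ in each disk to its center. Set
$$W'=W\cup\pi^{-1}(K),\qquad Q'=Q\cup\pi^{-1}(M),$$
and copy the labels by $\pi$.

As in section 3, $\pi$ commutes with letters as long as the image stays in $L$. So $W'$ is legal and $D$-convex, and $Q'$ is saturated. Paths in $(W')^D\setminus Q'$ starting in $\pi^{-1}(K^D)$ project into the finite forest $J$, which gives (2). The set $(W')^E=W^E\cup\pi^{-1}(K^E)$ misses the $\delta$-neighborhood of $\Lambda$, which gives (3).

For (4), by Lemma 4.2(c) it suffices to get within $\delta$ of $z$ while avoiding $(W')^E$. Starting outside $(W')^E$, follow a route which gets that close while avoiding $W^E$. If some move would meet $(W')^E$, stop at the starting point $v$ of the first such move. Then $q=\pi(v)$ lies in $K^{E+2}\setminus\hat W^E$. Following the word of $R_q$ from $v$ avoids $(W')^E$ and ends within $\delta$ of $z$. This completes stage $n$.

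Finally, let $A_i$ be the union, over all stages, of the open $\varepsilon$-disks in $S^2$ around the points of $M$ labeled $i$. These sets are disjoint, because their traces on the dense set $Y$ have different labels. Their union meets every basic open set. The disks added at any one stage have equal radii and a saturated set of centers, so they satisfy $(**)$, and hence so do the sets $A_i$. By $(**)$, the three label classes of a finite saturated set have equal size, so all three sets $A_i$ are nonempty. ∎

## 5. Open questions

Dougherty suggested that Theorem 1.1 might hold with "strongly prime" in place of "connected and prime." The proof above does not decide this. It uses connectedness to recover the tiles from conditions on single edges, and a disconnected tile would call for a different kind of splicing.

It also does not decide whether the system in Theorem 4.1 is satisfied by open sets with dense union in every suitable space, since the proof depends on fixed points and on the disks invariant around them.
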